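\documentclass[11pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\erfc}{erfc}

\title[Taylor polynomials of the xi function]{A short proof of the uniform asymptotics of the Taylor polynomials of the Riemann xi function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jenkins and McLaughlin that describes the Taylor polynomials of Riemann's xi function, uniformly in the complex plane, as the degree grows. The proof uses no contour integral for the polynomials and no steepest descent analysis. It rests on the fact that analytic functions which nearly agree on the overlaps of an open cover of the sphere are nearly constant. One application of the argument principle then gives their Riemann--von Mangoldt type formula for the zeros of the polynomials, with the error term identified up to $O(1)$. Finally, we check that the approximation argument applies to analytic $L$-functions.
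\end{abstract}

\maketitle

\section{Introduction}

Riemann's function
\begin{equation}\label{xi}
 \xi(s)=\tfrac12 s(s-1)\pi^{-s/2}\,\Gamma(s/2)\,\zeta(s)
\end{equation}
is entire, satisfies $\xi(s)=\xi(1-s)$, and has all its zeros in the critical strip $0<\Re s<1$. By the Riemann--von Mangoldt formula, the number of zeros with $0<\Im s\le T$ is
\[
 N(T)=\frac{T}{2\pi}\log\frac{T}{2\pi}-\frac{T}{2\pi}+O(\log T);
\]
see \cite{Titchmarsh}. Jenkins and McLaughlin \cite{JM} found an approximation to the Taylor polynomials of $\xi$ about $s=1/2$ that is uniform in the whole plane, and deduced from it a formula of the same type for the zeros of these polynomials. In this paper we give short proofs of both results, which are Theorems 3.1 and 4.1 of \cite{JM} and carry the same numbers here. We do not revisit the convergence rates for individual zeros in \cite[\S5]{JM}.

The subject begins with Szeg\H{o} \cite{Szego}, who showed that the rescaled zeros of the partial sums of $e^z$ accumulate on a loop of the curve $|ze^{1-z}|=1$. Their distance from this curve was estimated in \cite{Buckholtz,CVW}. Newman and Rivlin \cite{NR} described the partial sums near the corner $z=1$ by the complementary error function, and Bleher and Mallison \cite{BM} obtained asymptotics in a fixed neighborhood of that point. Kriecherbauer, Kuijlaars, McLaughlin and Miller \cite{KKMM} wrote the partial sums as Cauchy integrals and analyzed them as solutions of a scalar Riemann--Hilbert problem. Vargas \cite{Vargas} adapted this method to a class of entire functions of finite order.

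The proof in \cite{JM} also follows \cite{KKMM}. It represents the polynomial by an integral over two vertical lines, evaluates the integral by stationary phase, builds a local model from the Cauchy transform of a Gaussian, and estimates the residual by Cauchy operators on a system of lines and closed curves. To count zeros, it traces a level curve through a zero-free region of $\zeta$, pairs approximate zeros with true ones, and treats the stationary points separately using the zeros of $\erfc$.

Our route is as follows. The approximation theorem amounts to saying that three analytic functions are small, one on a strip, one outside a disk, and one near $\pm1$. \emph{The Taylor polynomial cancels from the difference of any two of them}, and what is left is visibly small where their domains overlap. A partition of unity then shows that all three are small. For the zeros, we follow the argument of the polynomial along the edge of the critical strip, so that no zero has to be located.

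The ingredients have the following sources. The three functions, and the idea of controlling them through their mismatch, come from the Riemann--Hilbert problems of \cite{KKMM,JM}; we replace jumps across contours by differences on overlaps. The gluing lemma is the textbook solution of the first Cousin problem \cite[\S1.4]{Hormander}, with a bound. The use of area integrals in place of singular contour integrals in asymptotic analysis is familiar from McLaughlin and Miller \cite{MM}. The way we obtain the scaling parameter is as in Hayman \cite{Hayman}, and the zero count imitates the classical proof of the formula for $N(T)$. No result of \cite{JM} is used.

\subsection{The polynomials and their phase}

We keep the notation of \cite{JM}. Let $f(z)=\xi(1/2+z)$, and let $T_m$ be its Taylor polynomial of order $m$ at $0$. Since $f$ is even, $T_{2n-2}=T_{2n-1}$. Let $\chi$ be the characteristic function of the strip $|\Re z|<1$. Given a scale $\lambda>0$, define the phase $\phi$ by
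\begin{equation}\label{phase}
 e^{n\phi(z)}=\frac{z^{2n}f(\lambda)}{f(\lambda z)},\qquad\text{so that}\qquad
 \phi'(z)=\frac2z-\frac{\lambda}{n}\,\frac{f'}{f}(\lambda z).
\end{equation}
Near $z=1$ we take the branch with $\phi(1)=0$. The product $f(\lambda z)e^{n\phi(z)}$ always means the monomial $z^{2n}f(\lambda)$, also at zeros of $f(\lambda z)$. Throughout, $n$ is sufficiently large.

\section{Preliminaries}

We use Riemann's formula \cite[\S10.1]{Titchmarsh}
\[
 f(z)=\int_0^\infty\Phi(t)\cosh(zt)\,dt,\qquad
 \Phi(t)=4\sum_{m\ge1}\bigl(2\pi^2m^4e^{9t/2}-3\pi m^2e^{5t/2}\bigr)e^{-\pi m^2e^{2t}}.
\]
Every term of $\Phi$ is positive for $t\ge0$. Hence $f(z)=\sum_{k\ge0} c_kz^{2k}$ with all $c_k>0$, and
\begin{equation}\label{ridge}
 |f(z)|\le f(x)\qquad\text{whenever }|\Re z|\le x .
\end{equation}
Stirling's formula applied to \eqref{xi} gives
\begin{equation}\label{stirling}
 \frac{f'}{f}(s)=\frac12\log\frac{s}{2\pi}+\frac{\zeta'}{\zeta}\Bigl(s+\frac12\Bigr)+O\Bigl(\frac1{|s|}\Bigr),
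 \qquad \Re s\ge\tfrac12,\quad |s|\ge1 .
\end{equation}
By the Dirichlet series, the $\zeta$ term is $O(2^{-\Re s})$ for $\Re s\ge2$. Finally, the expansion of $\erfc$ at infinity \cite[7.12.1]{DLMF} gives
\begin{equation}\label{Psi}
 \Psi(v):=e^{v^2}\erfc(v)-\frac1{\sqrt\pi\,v}=O(|v|^{-3}),\qquad |\arg v|\le\frac{2\pi}3,\quad |v|\ge1,
\end{equation}
and the identity $\erfc(v)+\erfc(-v)=2$ gives
\begin{equation}\label{reflect}
 \Psi(v)+\Psi(-v)=2e^{v^2}.
\end{equation}

\subsection{The phase near its stationary point}

The scale is chosen to make $z=1$ a stationary point of $\phi$.

\begin{lemma}\label{lem:scale}
There is exactly one $\lambda=\lambda(n)>0$ for which $\phi'(1)=0$. It satisfies
\begin{equation}\label{scale}
 \lambda\log\frac{\lambda}{2\pi}=4n+O(1),
\end{equation}
so that $\lambda\sim4n/\log n$. With this choice,
\begin{equation}\label{limit}
 \phi'(z)=\frac2z-2+O\Bigl(\frac1{\log n}\Bigr)\qquad\text{uniformly for }|z-1|\le\tfrac12 .
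\end{equation}
\end{lemma}

\begin{proof}
The equation to be solved is $\lambda f'(\lambda)/f(\lambda)=2n$. For $x>0$, the quantity $xf'(x)/f(x)$ is the mean of $2k$ with respect to the weights $c_kx^{2k}$. Its derivative in $\log x$ is the corresponding variance, so it is strictly increasing. It vanishes at $x=0$, and by \eqref{stirling} it equals $\frac x2\log\frac{x}{2\pi}+O(1)$ for large $x$. This proves existence, uniqueness and \eqref{scale}. For $|z-1|\le1/2$, \eqref{stirling} now gives $\lambda(f'/f)(\lambda z)=2n+O(\lambda)$, which is \eqref{limit}.
\end{proof}

From now on $\lambda=\lambda(n)$. By \eqref{limit}, $\phi$ converges to $2(\log z+1-z)$ uniformly on $|z-1|\le1/2$; in particular $\phi''(1)\to-2$. Thus $-\phi(z)/(z-1)^2$ is analytic there, and converges uniformly to a function whose value at $1$ is $1$. On a fixed smaller disk we may therefore use the principal square root to define $w$ by
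\[
 iw(z)=(z-1)\sqrt{-\phi(z)/(z-1)^2},\qquad\text{so that}\qquad w^2=\phi,\quad iw'(1)=\sqrt{|\phi''(1)|/2}.
\]
Near $1$ the functions $iw'$ also converge uniformly to a function whose value at $1$ is $1$. So there is $r\in(0,1/10]$, independent of $n$, such that $w$ is analytic and $|iw'-1|\le1/10$ on $|z-1|\le r$. It follows that $w$ is injective on this disk and that
\begin{equation}\label{w}
 |iw(z)-(z-1)|\le\tfrac1{10}|z-1|,\qquad |z-1|\le r .
\end{equation}
We extend $w$ to $|z+1|\le r$ by $w(-z)=w(z)$.

\section{Uniform approximation of the Taylor polynomials}

Fix any $\delta\in(0,r/2]$; implied constants may depend on $\delta$. Let $B_\delta$ be the set of points in the two disks $|z\mp1|<r$ at which $|w|<\delta$. By \eqref{w}, it consists of two conformal images of the disk $|w|<\delta$, and it contains the disks $|z\mp1|<\delta/2$. Put
\[
 h_0(z)=\frac1{\sqrt{2\pi|\phi''(1)|}}\,\frac{2}{1-z^2}.
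\]

\begin{thm}[Jenkins--McLaughlin]\label{thm:main}
As $n\to\infty$,
\begin{equation}\label{main}
 T_{2n-2}(\lambda z)=T_{2n-1}(\lambda z)=
 \begin{dcases}
  f(\lambda z)\Bigl[\chi(z)-\frac{e^{n\phi(z)}}{\sqrt n}\,h_0(z)\bigl(1+\E(z)\bigr)\Bigr], & z\notin B_\delta,\\
  f(\lambda z)\Bigl[\frac12\erfc\bigl(i\sqrt n\,w(z)\bigr)-\frac{e^{n\phi(z)}}{\sqrt n}\,\E(z)\Bigr], & z\in B_\delta .
 \end{dcases}
\end{equation}
The function $\E$ is bounded uniformly in $z$ and $n$, and is analytic off $\partial B_\delta\cup(\{|\Re z|=1\}\setminus B_\delta)$. Uniformly in $z$, it satisfies
\begin{equation}\label{error}
 \E(z)=\begin{dcases}
  O(n^{-1}), & z\notin B_\delta,\\
  h_0(z)+\frac1{2i\sqrt\pi\,w(z)}+O(n^{-1}), & z\in B_\delta .
 \end{dcases}
\end{equation}
\end{thm}

The only tool we need is the following.

\begin{lemma}\label{lem:glue}
Let $U_0,U_1,U_\infty$ be open sets that cover $\C$, with $\C\setminus U_\infty$ bounded. Suppose that $u_j$ is analytic in $U_j$, that $u_\infty(z)\to0$ as $z\to\infty$, and that $|u_j-u_k|\le\varepsilon$ on each $U_j\cap U_k$. Then $|u_j|\le C\varepsilon$ on $U_j$, where $C$ depends only on the three sets.
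\end{lemma}

\begin{proof}
Take a smooth partition of unity $\{\psi_j\}$ subordinate to the cover, with $\psi_\infty=1$ near $\infty$, and put $u=\sum_j\psi_ju_j$. On $U_k$ we have $u-u_k=\sum_j\psi_j(u_j-u_k)$, and hence
\[
 |u-u_k|\le\varepsilon,\qquad |\bar\partial u|\le\varepsilon M,\qquad\text{where } M=\sum_j|\bar\partial\psi_j| .
\]
The function $M$ is bounded and compactly supported, and $u\to0$ at infinity. So the Cauchy--Green formula \cite[Theorem 1.2.1]{Hormander}, applied on large disks, gives
\[
 |u(z)|=\left|\frac1\pi\iint_{\C}\frac{\bar\partial u(s)}{z-s}\,dA(s)\right|
 \le\frac\varepsilon\pi\iint_{\C}\frac{M(s)}{|z-s|}\,dA(s).
\]
The last integral is bounded independently of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=\delta^2/20$ and consider the sets
\[
 U_0=\{|\Re z|<1-\eta\},\qquad U_\infty=\{|z|>1+\eta\},\qquad U_1=\{|z-1|<r\}\cup\{|z+1|<r\},
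\]
which do not depend on $n$. If $\Re z\ge1-\eta$ and $|z|\le1+\eta$, then $|z-1|^2\le4\eta+\eta^2<\delta^2/4$. By symmetry, $U_0\cup U_\infty$ therefore contains the complement of $B_\delta$. As $B_\delta\subset U_1$, the three sets cover $\C$.

\smallskip\noindent\emph{The three functions.} Write $v=i\sqrt n\,w$ on $U_1$, and
\[
 G(z)=\sqrt n\,\frac{f(\lambda z)}{z^{2n}f(\lambda)},\qquad
 R(z)=\sqrt n\,\frac{T_{2n-2}(\lambda z)}{z^{2n}f(\lambda)} .
\]
Then $G=\sqrt n\,e^{v^2}$ on $U_1$, and \eqref{ridge} gives
\begin{equation}\label{G}
 |G(z)|\le\sqrt n\,|z|^{-2n}\qquad\text{for }|\Re z|\le1 .
\end{equation}
Define
\begin{align*}
 u_0&=G-R-h_0 &&\text{on }U_0,\\
 u_\infty&=-R-h_0 &&\text{on }U_\infty,\\
 u_1&=\tfrac12G\erfc(v)-R-h_0-\frac1{2i\sqrt\pi\,w} &&\text{on }U_1 .
\end{align*}
These functions are even. The first is analytic because $f-T_{2n-2}$ vanishes to order $2n$ at $0$. The second is analytic and tends to $0$ at infinity. The third is analytic because the simple poles of its last two terms cancel: at $z=1$, the residues of $h_0$ and $1/(2i\sqrt\pi\,w)$ are $-(2\pi|\phi''(1)|)^{-1/2}$ and $(2\pi|\phi''(1)|)^{-1/2}$.

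\smallskip\noindent\emph{Their differences.} Subtracting, and using \eqref{reflect} for the last identity, we find on the respective overlaps that
\[
 u_0-u_\infty=G,\qquad u_1-u_\infty=\tfrac12\sqrt n\,\Psi(v),\qquad u_1-u_0=-\tfrac12\sqrt n\,\Psi(-v).
\]
The first difference is at most $\sqrt n\,(1+\eta)^{-2n}$ in modulus, by \eqref{G}. For the other two it suffices to consider $|z-1|<r$. On either overlap $|z-1|>\eta$, so \eqref{w} shows that $|v|\ge\frac9{10}\eta\sqrt n$, and that $\arg v$ is within $\arcsin\frac1{10}$ of $\arg(z-1)$.
\begin{itemize}
\item In $U_\infty$ we have $2\Re(z-1)+|z-1|^2=|z|^2-1>0$. Thus $\cos\arg(z-1)>-1/20$, and so $|\arg v|\le2\pi/3$.
\item In $U_0$ we have $\Re(1-z)>0$, and so $|\arg(-v)|\le2\pi/3$.
\end{itemize}
By \eqref{Psi}, both differences are $O(\sqrt n\cdot n^{-3/2})=O(n^{-1})$. Lemma~\ref{lem:glue} now yields
\begin{equation}\label{small}
 u_j=O(n^{-1})\quad\text{on }U_j,\qquad j=0,1,\infty .
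\end{equation}

\smallskip\noindent\emph{The residual.} Solving \eqref{main} for $\E$ gives
\[
 \E=u_1+h_0+\frac1{2i\sqrt\pi\,w}\quad\text{in }B_\delta,\qquad
 \E=\frac{\chi G-R-h_0}{h_0}\quad\text{outside }B_\delta .
\]
The stated analyticity follows, since $G-R$ and $1/h_0$ are entire. In $B_\delta$, \eqref{error} is the case $j=1$ of \eqref{small}. Moreover $\E$ is uniformly bounded there, because $h_0+1/(2i\sqrt\pi\,w)$ is analytic on $|z\mp1|\le r$ and is $O(1)$ on the boundary circles.

Outside $B_\delta$, the product $h_0\E$ equals $u_0$ in $U_0$ and $u_\infty+\chi G$ in $U_\infty$. By \eqref{G} and \eqref{small} it is $O(n^{-1})$, which proves \eqref{error} for $|z|\le2$. Finally, $u_\infty$ is even and vanishes at infinity, so $z^2u_\infty$ is analytic at infinity. By the maximum principle it is $O(n^{-1})$ on $|z|\ge2$. The same bound holds for $z^2\chi G$ by \eqref{G}, and $1/h_0=O(|z|^2)$ there. This proves \eqref{error} for $|z|\ge2$.
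\end{proof}

\section{Counting the zeros}

Put $a=1/(2\lambda)$, so that the line $\Re z=a$ is the right edge of the rescaled critical strip. Let $\Z_n$ be the set of zeros of $P(z)=T_{2n-2}(\lambda z)$ with $\Re z>a$, counted with multiplicity. On the line $\Re z=a$, Theorem~\ref{thm:main} reads
\begin{equation}\label{rho}
 P(z)=f(\lambda z)\bigl(1-\rho(z)\bigr),\qquad\text{where}\quad
 \rho=\rho_0\,(1+\E),\quad \rho_0=\frac{e^{n\phi}h_0}{\sqrt n}.
\end{equation}
The part of the level set $|\rho_0|=1$ in the unit disk is the improved Szeg\H{o} curve $D_n^{(1)}$ of \cite{JM}. As in that paper, let $\Y>0$ be the height at which it meets the line $\Re z=a$. Lemma~\ref{lem:edge} below shows that $\Y$ is well defined and tends to $1/e$.

In this section we use two classical bounds, valid as $t\to\infty$ (see \cite[Theorem 5.17]{Titchmarsh} and \cite[Theorem 6.7]{MV}, respectively):
\begin{equation}\label{zeta}
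 \frac{\zeta'}{\zeta}(1+it)=O\Bigl(\frac{\log t}{\log\log t}\Bigr),\qquad \log\zeta(1+it)=O(\log\log t).
\end{equation}
Here $\log\zeta$ is the branch given by the Euler product, and $\arg\zeta$ is its imaginary part.

\begin{thm}\label{thm:count}
As $n\to\infty$,
\[
 |\Z_n|=n-\frac{\lambda\Y}{2\pi}\log\frac{\lambda\Y}{2\pi}+\frac{\lambda\Y}{2\pi}
 -\frac1{4\pi\Y}\log\frac{\lambda\Y}{2\pi}-\frac1\pi\arg\zeta(1+i\lambda\Y)+O(1).
\]
\end{thm}

By \eqref{zeta}, the last two terms are $O(\log\log\lambda\Y)$, and with that error term this is Theorem 4.1 of \cite{JM}. The polynomial $P$ is even and real, has degree $2n-2$, and has no real zeros. So exactly $n-1-|\Z_n|$ of its zeros lie in the upper half of the strip $|\Re z|\le a$, and we obtain the analogue of the formula for $N(T)$.

\begin{cor}
The number of zeros of $T_{2n-2}(\lambda z)$ with $|\Re z|\le1/(2\lambda)$ and $\Im z>0$ is
\[
 \frac{\lambda\Y}{2\pi}\log\frac{\lambda\Y}{2\pi}-\frac{\lambda\Y}{2\pi}
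 +\frac1{4\pi\Y}\log\frac{\lambda\Y}{2\pi}+O(\log\log\lambda\Y).
\]
\end{cor}

For the proof of the theorem, we first show that the two terms in \eqref{rho} exchange dominance only once on the half-line $z=a+iy$, $y\ge0$. Note that $f(\lambda z)=\xi(1+i\lambda y)\ne0$ there.

\begin{lemma}\label{lem:edge}
On this half-line, $|\rho_0|=1$ at exactly one height $\Y$, and $|\rho|=1$ at exactly one height $\Y^*$. We have $|\rho|<1$ below $\Y^*$, $|\rho|>1$ above $\Y^*$, and $\rho'\neq0$ at $\Y^*$. Moreover $\Y\to1/e$ and $\Y^*-\Y=O(n^{-2})$.
\end{lemma}

\begin{proof}
Stirling's formula and \eqref{scale} give $\log f(\lambda)=2n+O(\lambda)$. Since $|h_0|\asymp(1+y^2)^{-1}$, it follows that
\begin{equation}\label{size}
 \log|\rho_0|=2n\log(e|z|)-\log|\xi(1+i\lambda y)|-\log(1+y^2)+O(\lambda).
\end{equation}
By \eqref{ridge} we have $|\xi(1+i\lambda y)|\le\xi(1)=1/2$ for all $y$. By Stirling's formula and \eqref{zeta}, $\log|\xi(1+i\lambda y)|=O(\lambda)$ for $y\le1/2$. As $\lambda=o(n)$, we conclude that $\rho_0$, and with it $\rho$, is exponentially small for $y\le1/4$ and exponentially large for $y\ge1/2$.

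For $1/4\le y\le1/2$, equations \eqref{stirling}, \eqref{scale} and \eqref{zeta} give, uniformly,
\begin{equation}\label{slope}
 \phi'(z)=\frac2z-2+o(1).
\end{equation}
On this segment $h_0'/h_0=O(1)$, and $\E'=O(n^{-1})$ by Cauchy's estimate. So both $\log|\rho_0|$ and $\log|\rho|$ have $y$-derivative $n(2/y+o(1))\ge3n$. This proves the first two sentences of the lemma. The two functions differ by $O(n^{-1})$, whence $\Y^*-\Y=O(n^{-2})$. Finally, \eqref{size} at $y=\Y$ gives $\log(e|z|)=O(\lambda/n)$, so $\Y\to1/e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By \eqref{rho} and Lemma~\ref{lem:edge}, the only possible zeros of $P$ on the line $\Re z=a$ are simple zeros at $a\pm i\Y^*$. Let $\Delta$ be the sum of the increments of $\arg P(a+iy)$ over $0<y<\Y^*$ and over $y>\Y^*$. By conjugation symmetry, the total increment along the line, with those two points omitted, is $2\Delta$. Each zero to the left of the line contributes $\pi$ to it, each zero to the right contributes $-\pi$, and a zero on the line contributes nothing. Since $\deg P=2n-2$,
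\begin{equation}\label{argument}
 |\Z_n|=n-\Delta/\pi+O(1).
\end{equation}

Below $\Y^*$ we have $P=f(\lambda z)(1-\rho)$, and $1-\rho$ has positive real part. Above $\Y^*$ we have
\[
 P=-\frac{f(\lambda)}{\sqrt n}\,z^{2n}\cdot h_0\cdot(1+\E)\cdot(1-1/\rho),
\]
and each of the last three factors has positive real part. The argument of such a factor changes by at most $\pi$. Therefore $\Delta=\Theta(\Y^*)+O(1)$, where
\[
 \Theta(y)=\arg\xi(1+i\lambda y)+2n\arctan(a/y)
\]
and $\arg\xi$ is continued from the value $0$ at $y=0$.

By \eqref{slope}, $\Theta'(y)=-n\Re\phi'(a+iy)=O(n)$ for $1/4\le y\le1/2$. So we may replace $\Y^*$ by $\Y$ at a cost of $O(n^{-1})$. Stirling's formula gives
\[
 \arg\xi(1+i\lambda\Y)=\frac{\lambda\Y}{2}\log\frac{\lambda\Y}{2\pi}-\frac{\lambda\Y}{2}+\arg\zeta(1+i\lambda\Y)+O(1),
\]
while \eqref{scale} and $\Y\to1/e$ give
\[
 2n\arctan\frac a\Y=\frac{n}{\lambda\Y}+O(1)=\frac1{4\Y}\log\frac{\lambda\Y}{2\pi}+O(1).
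\]
Substituting these into \eqref{argument} completes the proof.
\end{proof}

\section{Extension to analytic \texorpdfstring{$L$}{L}-functions}

The proof of Theorem~\ref{thm:main} used only that $f$ is even, entire and real on $\R$, that $\phi'(1)=0$, and the estimates \eqref{limit} and \eqref{G}. A constant factor in \eqref{G} does no harm. We verify these properties for $L$-functions of the kind considered in \cite[\S6]{JM}.

Let $L(s)=\sum_{m\ge1}a_mm^{-s}$ have real coefficients with $a_1=1$, converge in some half-plane, and extend to an entire function of at most polynomial growth in every vertical strip. Write $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. Suppose that
\[
 \Lambda(s)=N^{s/2}\prod_{j=1}^J\Gamma_\R(s+\mu_j)\prod_{k=1}^K\Gamma_\C(s+\nu_k)\,L(s),\qquad N>0,\quad d=J+2K\ge1,
\]
is entire, is real on $\R$, and satisfies $\Lambda(s)=\Lambda(1-s)$. Put $F(z)=\Lambda(1/2+z)$.

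\begin{thm}
For large $n$, the equation $\lambda F'(\lambda)/F(\lambda)=2n$ has exactly one large positive root. With this $\lambda$, Theorem~\ref{thm:main} holds with $F$ in place of $f$.
\end{thm}

\begin{proof}
By Stirling's formula, $(F'/F)(s)=\frac d2\log s+c+O(1/|s|)$ for a real constant $c$, as $s\to\infty$ in $|\arg s|\le\pi/4$. By Cauchy's estimate the derivative of $xF'(x)/F(x)$ is then $\frac d2\log x+O(1)$, which gives the existence and uniqueness of $\lambda$. Also $\lambda\asymp n/\log n$, and $\lambda(F'/F)(\lambda z)=2n+O(\lambda)$ for $|z-1|\le1/2$. This is \eqref{limit}.

For $x>0$ we have $|\Gamma(x+iy)|\le\Gamma(x)$, and for fixed $y$ the ratio of the two sides tends to $1$ as $x\to\infty$. Moreover $L(s)\to1$ uniformly as $\Re s\to\infty$. Hence $|F(s)|\le C|F(\lambda)|$ on the line $\Re s=\lambda$, with $C$ independent of $n$, and by evenness also on $\Re s=-\lambda$. The gamma factors make $F$ tend to $0$ at infinity between these lines, so the maximum principle extends the bound to $|\Re s|\le\lambda$. This is \eqref{G}, up to the factor $C$.
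\end{proof}

\end{document}
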